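# Regularization to all loop orders for effective field theory with heavy particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covariant one-loop regularization of effective field theory with two heavy particles is extended to any number of loops and of heavy particles. In a fixed neighborhood of threshold, every dimensionally regularized integral splits exactly into a low-energy part and a sum of diagrams with fewer loops and holomorphic vertices. The low-energy part retains the exact propagators and satisfies the Ward identities. For two-nucleon scattering with chiral vertices of index $\Delta_v$, the low-energy part of an $L$-loop diagram is shown to be at most of order $p^{(L+\sum\Delta_v)/2}$, also on the mass shell. The coefficient of $L$ is optimal.

## 1. Introduction

An effective field theory needs a regularization in which the size of a loop is set by the small scales. Dimensional regularization fails this test when a heavy mass $M$ appears in the propagators [1]. Expanding in $1/M$ restores the power counting but distorts the low-energy singularities. For one heavy particle both problems were solved at one loop by the infrared regularization of Becher and Leutwyler [2], which builds on Ref. [3]. Goity, Lehmann, Prézeau and Saez [4] treated two heavy particles. They wrote the one-loop integrals as $I=\bar I+R$, with $R$ analytic at low energies and containing all fractional powers of $M$. Lehmann and Prézeau [5] proved this for all one-loop diagrams and proposed the same criterion for higher loops.

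Less is known beyond one loop. Schindler, Gegelia and Scherer [6] formulated the scheme as a subtraction of Taylor series and tested it on a two-loop self-energy. Beneke and Smirnov [7] stated, without a general proof, that threshold integrals factorize into hard subdiagrams and small-momentum parts. Factorizations of this kind are theorems in Euclidean limits [8,9], and they have been studied with Newton polytopes and Mellin transforms [10]. These works concern series in the small parameter, whereas the aim of Refs. [2,4] is a function on the whole low-energy domain. For two nucleons with a finite cutoff, a power-counting theorem is known at next-to-leading order in the potential [11].

Two heavy particles also bring a new difficulty at two loops. A light particle of mass $m$ can feed the energy $m$ into a heavy pair, which then has momentum $\sqrt{Mm}$ [12,13]. Fractional powers of $M$ therefore occur in the low-energy part itself, and they no longer identify what must be removed.

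In this paper the decomposition is constructed for all diagrams. It is exact, and $\bar I$ is singled out by the virtualities of the lines instead of by its dependence on $M$. Section 2 establishes the decomposition, its analytic structure and its symmetries. Section 3 proves the power counting for two heavy particles.

## 2. Regularization of multi-loop diagrams

Let $G$ be a diagram with $L$ loops and no bridges, a bridge being a line that lies on no cycle. Heavy lines are oriented along the conserved particle number. Set $M_e=M$ for heavy lines and $M_e=0$ for light lines. Line $e$ has mass $m_e$ and momentum $Q_e+k_e$. Here $k_e$ is a combination of loop momenta, and $Q_e=(M_e,\mathbf 0)+r_e$ is a routing of the real external momenta. The integrals are

$$I_G[\varphi]=\int\prod_{i=1}^L\frac{d^dk_i}{i(2\pi)^d}\;\varphi\,\prod_e D_e^{-a_e},\tag{1}$$

$$D_e=-k_{e0}^2-2Q_{e0}k_{e0}+(\mathbf k_e+\mathbf r_e)^2+\delta_e,\qquad \delta_e=m_e^2-Q_{e0}^2 .\tag{2}$$

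The low-energy domain is a fixed neighborhood of $\kappa\equiv(r,\delta)=0$, with $\operatorname{Im}\delta_e<0$. Real masses are boundary values.

On the contour $k_0=e^{i\theta}x$ one has

$$\operatorname{Im}(e^{-i\theta}D_e)=-[x_e^2+(\mathbf k_e+\mathbf r_e)^2]\sin\theta+\operatorname{Im}(e^{-i\theta}\delta_e).\tag{3}$$

Raising $\theta$ to $\pi/2$ therefore continues the integrals analytically to the *Euclidean domain* $\operatorname{Re}\delta_e>0$.

Two further objects are needed. For a bridgeless subdiagram $\gamma$, possibly disconnected, the *hard part* $H_\gamma[\varphi]$ is obtained as follows. The function $\varphi\prod_{e\in\gamma}D_e^{-a_e}$ is expanded in $\kappa$ and in the loop momenta of the contracted diagram $G/\gamma$. It is then integrated term by term over the loop momenta of $\gamma$.

Next, take as loop momenta the $k_e$ of the lines $e_1,\dots,e_L$ outside a spanning tree. A *low-momentum integral* of $G$ is

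$$W_G=\int_{\sum\mathbf k_i^2<\rho^2}\prod_i\frac{d^dk_i}{i(2\pi)^d}\;\psi(\mathbf k,\kappa)\prod_i\frac{k_{i0}^{n_i}}{1-k_{i0}^2/M^2}\prod_eD_e^{-a_e},\tag{4}$$

where $\rho\ll M$, $n_i<2a_{e_i}$, and $\psi$ is holomorphic for small $\kappa$ in a neighborhood of the ball. The energy integrals converge absolutely. All numerators are taken to be invariant under rotations of the $d-4$ extra dimensions.

**Theorem 1.** *Let the $a_e$ be positive integers. For every $\varphi$ holomorphic near $k=\kappa=0$ there is a function $\bar I_G[\varphi]$, defined in a low-energy domain and meromorphic in $d$, with the following properties.*

*(a) For polynomial $\varphi$ the series $H_\gamma[\varphi]$ converge near the origin, and*

$$I_G[\varphi]=\bar I_G[\varphi]+R_G[\varphi],\qquad R_G[\varphi]=\sum_{\gamma\neq\emptyset}\bar I_{G/\gamma}\big[H_\gamma[\varphi]\big].\tag{5}$$

*Here $\bar I[\varphi]=\varphi$ for a diagram without lines.*

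*(b) $\bar I_G[\varphi]$ is a finite sum of low-momentum integrals of $G$ and its contractions. $R_G[\varphi]$ is such a sum over diagrams with fewer than $L$ loops.*

*(c) $\bar I_G$ is linear and independent of the routing. It annihilates total derivatives and commutes with derivatives in the masses and external momenta. A numerator $D_e^{a_e}$ contracts the line $e$, and gives zero if $e$ is a self-loop. Hence $\bar I_G$ is Lorentz covariant and satisfies every Ward identity that follows from these rules in dimensional regularization.*

The regularization consists in replacing $I_G$ by $\bar I_G$. The proof first constructs $\bar I_G$ as a formal series and then turns the series into a function.

### 2.1 The expansion at small momenta

The small quantities are scaled as in Ref. [4]:

$$r_e=(p^2\hat r_{e0},\,p\,\hat{\mathbf r}_e),\qquad \delta_e=p^2\hat\delta_e .\tag{6}$$

In the Euclidean domain, with $k_0=ix$,

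$$|D_e|\asymp x_e^2+\mathbf k_e^2+M_e|x_e|+p^2 .\tag{7}$$

Dimensional integration can be written as an ordinary integral. The extra components of the $L$ loop momenta are replaced by an $L\times L$ matrix $k^\perp$, with weight $|\det k^\perp|^{d-4-L}$ times a ratio of Gamma functions. The integration may be done over a subset of the loop momenta first [14].

For the moment the $a_e$ are generic complex numbers, as in analytic regularization [15]. Consider either $I_G[\varphi]$ with polynomial $\varphi$, or an integral (4).

By Hironaka's theorem, the compactified space of $(k,p)$ is the image of an analytic manifold with the following property. In local coordinates $y_j$, the functions $p$, $D_e$, $\det k^\perp$, the Jacobian and the equation of the boundary are monomials times nonvanishing analytic functions. By Eq. (7), one resolution serves for all values of the hatted variables: it suffices to make the ideals $(k_e,p)$ and $(k_e,p)^2+(M_ex_e)$ principal.

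The Mellin transform in $p$ is then a finite sum of integrals

$$\int_{y_j>0}g(y)\prod_jy_j^{\,c_j-z\,\mathrm{ord}_jp-1}\,dy .\tag{8}$$

Here $g$ is smooth with compact support, $c_j$ is affine in $(a,d)$, and $\mathrm{ord}_j$ is the order of vanishing on the divisor $y_j=0$. Integration by parts continues (8) meromorphically, and its poles in $z$ give an asymptotic expansion in terms $p^\lambda\log^kp$ [16]. The expansion is locally uniform in the hatted variables. A divisor with $\mathrm{ord}_jp>0$ produces the exponents

$$\lambda=-\sum_ew_ea_e+fd+c,\qquad w_e=\frac{\mathrm{ord}_jD_e}{\mathrm{ord}_jp},\qquad f=\frac{\mathrm{ord}_j\det k^\perp}{\mathrm{ord}_jp}.\tag{9}$$

The numbers $c$ are rational, with bounded denominators.

A divisor, or a term of the expansion, is said to be of *type $\gamma$* if $w_e\le0$ exactly for $e\in\gamma$. Type $\emptyset$ is called *soft*. Since $w_e$ can be read off from the exponent, the type of a term does not depend on the resolution or on the representation of the integral. By Eq. (8), terms of a given type come only from divisors of that type. They start at high order if the integrand vanishes to high order on those divisors.

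**The formal series $\bar I_G[\varphi]$ is defined as the sum of the soft terms of $I_G[\varphi]$.** On a soft divisor all loop momenta vanish, by Eq. (7). Hence $f>0$ when $L\geq1$. Also, the order of $\bar I_G[\varphi]$ tends to infinity with the degree of a monomial $\varphi$, so the definition extends to power series $\varphi$.

### 2.2 The hard subdiagrams

**Lemma 1.** *The terms of type $\gamma$ in $I_G[\varphi]$ vanish if $\gamma$ has a bridge, and otherwise sum to $\bar I_{G/\gamma}[H_\gamma[\varphi]]$. The same holds for an integral (4), with a hard part $H^\rho_\gamma$ that includes the cutoff.*

*Proof.* Split the loop momenta into $l$, which circulate in $\gamma$, and a complement $q$, which are loop momenta of $G/\gamma$. Lines outside $\gamma$ depend only on $q$. On a divisor of type $\gamma$, both $q$ and $p$ therefore vanish. The denominator of a bridge of $\gamma$ would vanish there too, which proves the first claim.

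For $e\in\gamma$ let $D_e^0$ be $D_e$ at $q=\kappa=0$, and include the $D_e^0$ in the resolution. Then

$$D_e-D_e^0=O\big((|q|+p)(1+|l_e|)\big).$$

At a generic point of a divisor of type $\gamma$, the momentum $l_e$ stays away from zero, so $D_e/D_e^0\to1$. The divisors of type $\gamma$ are thus the same whether they are defined with $D_e$ or with $D_e^0$. In a chart that meets one of them, $D_e/D_e^0$ is a monomial times a nonvanishing function and equals 1 on the divisor. The monomial is therefore trivial.

Now expand $\varphi\prod_{e\in\gamma}(D_e/D_e^0)^{-a_e}$ in $(q,\kappa)$ to order $n$. The remainder is meromorphic in such a chart. It vanishes on every divisor of type $\gamma$ to order at least $n-\text{const}$. Its contribution to the terms of type $\gamma$ therefore recedes to infinite order as $n\to\infty$.

Each Taylor term is a product of an integral over $l$, which does not depend on $p$, and an integral $I_{G/\gamma}[\text{monomial}]$. To justify the product, insert a factor $(1+l^2/M^2)^{-\tau}$. Both integrals then converge in an open set of $(a,d,\tau)$. There is no pole at $\tau=0$ for generic $a$, because every divisor at $l=\infty$ has an exponent that depends on $a$. The terms of type $\gamma$ in the product are the first factor times the soft terms of the second. This proves the claim for $I_G$.

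For an integral (4), choose $q$ orthogonal to $l$ with respect to $\sum\mathbf k_i^2$, and substitute $\mathbf l=\mathbf l'\sqrt{1-\mathbf q^2/\rho^2}$. The cutoff becomes $\mathbf l'^2<\rho^2$, and the substitution is analytic near $q=0$. Only a neighborhood of $q=0$ affects the terms of type $\gamma$, so the same argument applies. ∎

**Lemma 2.** *For $d$ outside a discrete set of rational numbers, $H_\gamma$ and $H^\rho_\gamma$ are regular at positive integer $a_e$. They converge in a neighborhood of $q=\kappa=0$ that does not depend on $d$, and they are meromorphic in $d$.*

*Proof.* Each Taylor coefficient is a finite sum of integrals $\int h(l)\prod_e(D_e^0)^{-a_e-n_e}$. Replace $D_e^0$ by $D_e^0+p^2$. The new integral is holomorphic near positive integer $a$, apart from a discrete set of poles in $d$. Without the cutoff these are the ultraviolet poles [15]. With the cutoff they come from the weight $|\det k^\perp|^{d-4-L}$, since the energy integrals still converge.

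By the argument of Lemma 1, the original integral is the $p^0$ term of the new one, and every term with $w\ne0$ has $f>0$. For $d$ outside a discrete set, none of the latter has $\lambda=0$ at integer $a$. The coefficient is then a contour integral of the Mellin transform around $z=0$. It is therefore holomorphic in $(a,d)$.

To prove convergence, put $u=(q,\kappa)$ and resolve the $D_e^0$ in the space of $l$. In each chart there is a monomial $y^N$ such that, after the substitution $u\to y^Nu$, the integrand is $y^{c-1}$ times a function holomorphic in $(y,u)$. The term of order $n$ is therefore

$$\int \chi(y)\,y^{c-nN-1}h_n(y)\,dy ,$$

where $\chi$ belongs to a partition of unity and $|h_n|\le C^n$ on a fixed complex neighborhood.

The sum over charts does not depend on the partition. For the $n$-th term, use one that satisfies $|\partial^j\chi|\le(Cn)^{|j|}$ for $|j|\le C'n$; such partitions exist [17]. Integrate by parts $nN_j+O(1)$ times in each $y_j$. The derivatives cost $C^nn^{n|N|}$, and the denominators are at least $c_0^{\,n}\,n^{n|N|}$. The term is thus bounded geometrically. The ratio does not depend on $(a,d)$, and the prefactor is locally bounded away from the poles in $c$.

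Cauchy's formula on a small circle in a generic complex line in $(a,d)$ extends the bound to integer $a$. The order of the poles in $d$ is bounded by the number of coordinates $y_j$, so the sum is meromorphic. ∎

By Lemma 1, Eq. (5) holds for the formal series. By Lemma 2 and induction on $L$, each $\bar I_G$ has a limit at positive integer $a$. Exponents that merge in this limit produce only logarithms.

### 2.3 The low-energy part

*Symmetries of the series.* Rerouting, integration by parts and differentiation with respect to $\kappa$ give linear relations among the $I_G$ that hold for all $a$. The Lorentz generators do the same. These relations multiply by polynomials in $\kappa$ and shift the $a_e$ by integers, and neither operation changes the type of a term. They therefore hold for the soft terms separately.

For the contraction rule, keep the $a_{e'}$ with $e'\neq e$ generic, and let $a_e$ tend to the integer power of $D_e$ in the numerator. The integral becomes $I_{G/e}$, or zero if $e$ is a self-loop. Its terms with $w_{e'}>0$ for all $e'\ne e$ come from the types $\emptyset$ and $\{e\}$. The second type occurs only for a self-loop, and then its hard part is the integral of a polynomial, which vanishes. This proves (c) for the series.

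*Construction of the function.* The construction is by induction on the number of lines. At the origin, $D_{e_i}$ vanishes in $k_{i0}$ to order one for a heavy line and to order two for a light line. Successive Weierstrass divisions give

$$\varphi\prod_i(1-k_{i0}^2/M^2)=\sum_iD_{e_i}^{a_{e_i}}\varphi_i+\sum_{n_i<2a_{e_i}}\psi_n(\mathbf k,\kappa)\prod_ik_{i0}^{n_i},\tag{10}$$

with $\varphi_i$ and $\psi_n$ holomorphic near the origin. They inherit the rotational invariance of $\varphi$, because the division is unique.

Divide Eq. (10) by $\prod_i(1-k_{i0}^2/M^2)$ and apply $\bar I_G$. By the contraction rule, the first sum gives low-energy parts of the diagrams $G/e_i$. For a term $\varphi'$ of the second sum, choose $\rho$ small enough that $\psi_n$ is holomorphic near the ball, and let $W_G$ be the corresponding integral (4). Lemma 1 gives

$$\bar I_G[\varphi']=W_G-\sum_{\gamma\ne\emptyset}\bar I_{G/\gamma}\big[H_\gamma^\rho[\varphi']\big].\tag{11}$$

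By Lemma 2 each $H^\rho_\gamma$ is holomorphic near the origin, so the induction hypothesis applies to every term of the sum. The procedure ends after finitely many steps, each of which restricts $\kappa$ to some neighborhood of zero. The result is a finite sum of low-momentum integrals whose asymptotic expansion is the formal series. This sum is taken as $\bar I_G[\varphi]$.

*Exactness.* It remains to show that an identity among the series is an identity among the functions. A theorem of Comte, Lion and Rolin [18] states that a convergent parametric integral of a globally subanalytic function is a polynomial in globally subanalytic functions and their logarithms. For one parameter $p\to0^+$, this is a polynomial in $\log p$ whose coefficients are convergent Puiseux series. Such a function vanishes for small $p$ if its asymptotic expansion does.

Fix the hatted variables in the Euclidean domain, and let $d$ be large, rational and not a pole. The integrals (4) are then convergent integrals of globally subanalytic functions. So is $I_G$, in Feynman parameters, after decomposition into Hepp sectors and finitely many integrations by parts [15]. A finite sum of these integrals with zero expansion therefore vanishes for small $p$.

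By analyticity in $p$, the sum vanishes in the whole Euclidean part of the neighborhood. By Eq. (3) it vanishes for $\operatorname{Im}\delta_e<0$, and by meromorphy it vanishes for all $d$. Hence $\bar I_G$ does not depend on the radii or spanning trees chosen, and Eq. (5) and the rules in (c) hold exactly. Applying the construction to the terms of $R_G$ gives the second half of (b). This completes the proof of Theorem 1. ∎

## 3. Power counting for two heavy particles

Let $G$ now be connected, with four heavy external legs, no other external legs, and $a_e=1$. Every vertex is assumed to have at least three legs, mass terms being included in the propagators.

A vertex $v$ has $h_v$ heavy legs. Its factor is a polynomial that vanishes to order $d_v$ in the residual momenta of its lines and in the light masses. It is assumed that

$$\Delta_v\equiv d_v+\tfrac12h_v-2\ge0 ,$$

as holds for the chiral Lagrangian [19]. Propagators may have polynomial numerators.

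**Theorem 2.** *Under the scaling (6), every Laurent coefficient of $\bar I_G$ at $d=4$ is $O(p^{\nu-\eta})$ for all $\eta>0$, where*

$$\nu=\tfrac12\Big(L+\sum_v\Delta_v\Big).\tag{12}$$

*This holds in the Euclidean domain and for $\operatorname{Im}\hat\delta_e<0$. It also holds for physical scattering on the mass shell, when the light masses and the relative momentum are positive multiples of $p$. The coefficient of $L$ cannot be increased.*

### 3.1 The soft scales

Introduce Schwinger parameters $\alpha_e$ and integrate over the three-momenta. Impose energy conservation with a time $t_v$ for each vertex, one of which is fixed. With $\tau_e$ the time difference along line $e$, the integral in the Euclidean domain is

$$I_G=\int\prod_e\frac{d\alpha_e\,\alpha_e^{a_e-1}}{\Gamma(a_e)}\int\prod_v{}'dt_v\;\frac{\mathcal N\,e^{-p^2B}}{[(4\pi)^LU]^{(d-1)/2}}\prod_e\frac{e^{-(\tau_e-2Q_{e0}\alpha_e)^2/4\alpha_e}}{\sqrt{4\pi\alpha_e}} .\tag{13}$$

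Here $U$ is the first Symanzik polynomial and $\mathcal N$ is the Gaussian average of the numerator. Further, $B=\sum_e\alpha_e(\hat\delta_e+\hat{\boldsymbol\mu}_e^2)$. The mean momentum $p\hat{\boldsymbol\mu}_e$ is an average over tree routings, weighted with the monomials of $U$.

Section 2.1 applies to Eq. (13) once the terms in the exponent are included in the resolution. The exponential is then smooth, and it vanishes to infinite order where the exponent diverges. On a soft divisor $\alpha_e\sim p^{-w_e}\to\infty$ for every line.

The soft terms are therefore unchanged by smooth cutoffs that require $\alpha_e\gtrsim M^{-2}$ and, on heavy lines, $|\tau_e-2Q_{e0}\alpha_e|<\tau_e/2$. Heavy lines then run forward in time, so $\bar I_G=0$ if they contain a directed cycle. Otherwise they form two directed paths, called the two *particles*, which may share vertices.

On heavy lines, substitute $2Q_{e0}\alpha_e=\tau_e+u_e\sqrt{\tau_e}$ and integrate over $u_e$. This replaces $\alpha_e$ by $\tau_e/2M$, up to a factor that is smooth in $\tau_e^{-1/2}$ and of order one. Fix a time ordering of the $V$ vertices, with gaps $\sigma_1,\dots,\sigma_{V-1}$ between consecutive times. In units $M=1$, the integrand is now controlled by the polynomials

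$$\tau_e\ (e\text{ heavy}),\qquad U,\qquad 1+\sum_{e\text{ light}}\frac{\tau_e^2}{\alpha_e}+p^2\sum_e\alpha_e,\qquad 1+\alpha_e,\qquad 1+p .$$

All of them have positive coefficients in the gaps, the light $\alpha_e$ and $p$. Monomial changes of variables therefore resolve the integral [10,16]: one triangulates the common normal fan of the Newton polytopes without adding rays.

The divisors are then the rays of this fan. A ray is a scaling $\sigma_j\sim p^{-s_j}$, $\alpha_e\sim p^{-w_e}$ that cannot be varied without changing the dominant monomials of one of the polynomials. The numbers $s_j$ and $w_e$ will be called *levels*. On a soft ray that contributes,

- $0<w_e\le2$ for every line;
- a heavy line has the largest level among the gaps it crosses;
- $w_e\ge2s_j$ whenever a light line $e$ crosses gap $j$.

Let $G_{\le w}$ consist of all vertices and of the lines of level at most $w$, and define $G_{<w}$ likewise.

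**Lemma 3.** *On such a ray, gaps and heavy lines have level $2$, $1$ or $\frac12$, and light lines have level $2$ or $1$. Call a maximal run of vertices separated by gaps of level $\frac12$ an instant. An instant with more than one vertex contains vertices of both particles. Within the instant, the two particles are joined in $G_{\le1}$ but not in $G_{\le1/2}$.*

*Proof.* Declare the following pairs to be *tied*:

1. a heavy line and a gap that it crosses, if $w_e=s_j$;
2. a light line and a gap that it crosses, if $w_e=2s_j$;
3. two lines of level $w$ on a common circuit of $G_{\le w}/G_{<w}$.

The dominant monomials of $U$ are the complements of the spanning trees of least total level. They do not change when the levels of a class of tied variables are varied slightly in proportion. The same holds for the other polynomials, unless the class contains a line of level 2. On a ray, every variable is therefore connected by ties to a line of level 2. It follows that all levels lie in $\{2,1,\frac12,\frac14,\dots\}$, and that a light self-loop has level 2.

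For $t=\frac12$ or $\frac14$, consider a maximal run of vertices separated by gaps of level at most $t$, and suppose that it contains a gap. Heavy lines of level at most $t$ and light lines of level at most $2t$ cannot leave the run. Let $S$ consist of those lines that lie in the run, together with its gaps.

The set $S$ contains no line of level 2, so some tie leads out of it. Ties of the first two kinds do not, and neither do ties of the third kind at levels up to $t$. Hence a light line of level $2t$ in $S$ lies on a circuit of $G_{\le2t}/G_{\le t}$ that is not contained in $S$.

Lift this circuit to a cycle of $G_{\le 2t}$. The cycle leaves the run, and it can do so only along heavy lines. Its arc through the light line within the run therefore ends on two vertices with heavy legs. These are not connected in $G_{\le t}$, since otherwise the arc would close into a smaller circuit. But the vertices of one particle within the run are connected in $G_{\le t}$. So the run contains both particles, joined in $G_{\le2t}$ and not in $G_{\le t}$.

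For $t=\frac14$ the particles would be joined in $G_{\le1/2}$. This contradicts the conclusion for the enclosing run with $t=\frac12$. Thus no gap has level below $\frac12$, and no light line has level below 1. ∎

### 3.2 The order of a diagram

By Lemma 3, $G_{\le1/2}$ has no cycles. Let $L_1$ be the number of loops of $G_{\le1}$, and let $L_2=L-L_1$. Then $U\sim p^{-L_1-2L_2}$. The $L_1$ loops carry three-momenta of order $\sqrt{Mp}$, and the $L_2$ loops carry three-momenta of order $p$.

Consider next the numerator. The variance of $k_e$ in $\mathcal N$ is at most a constant divided by $\min_{c\ni e}\max_{e'\in c}\alpha_{e'}$, where $c$ runs over cycles. The mean three-momentum is $O(p)$. By the Cauchy–Schwarz inequality, the squared mean energy is at most a constant times the variance times the exponent of the last product in Eq. (13). Each factor $k_e$ therefore counts at least as $p^{1/2}$. It counts as $p$ if $e$ lies on no cycle of $G_{\le1}$.

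Introduce the following notation:

- $n_\ell$ is the number of light lines, and $n$ is the number of those of level 2;
- $g_1$ and $g_2$ are the numbers of gaps of level 1 and 2;
- $D$ is the sum of $d_v$ over the vertices that lie on no cycle of $G_{\le1}$.

At $a_e=1$ and $d=4$, each gap in Eq. (13) contributes $p^{-s_j}$, each light line contributes $p^{-w_e/2}$, and $U^{-3/2}$ contributes $p^{3L_1/2+3L_2}$. Every exponent $\lambda$ produced by the ray therefore satisfies

$$2\lambda\ge\Big[3L-n_\ell-(V-1)+\sum_vd_v\Big]+\big[3L_2-n-g_1-3g_2+D\big].\tag{14}$$

For other $d$, the exponent is shifted by $(d-4)(L_2+L_1/2)$. The first bracket equals $2L+\sum\Delta_v$, by the usual topological identities [19]. Thus $\lambda\ge\nu$ follows once it is shown that

$$X\equiv L+3L_2-n-g_1-3g_2+D\ \ge\ 0 .\tag{15}$$

No light line crosses a gap of level 2. Since $G$ has no bridge, exactly one line of each particle crosses it. These gaps divide the vertices into $g_2+1$ *slabs*. Call a slab *joining* if it connects the two particles, and let there be $n_J$ joining slabs and $n_S$ others.

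The first and last slabs are joining, again because there is no bridge. The slabs are linked by $n_J-1$ further loops, all of which are counted in $L_2$. Hence

$$X=\sum_bX_b+4(n_J-1)-3g_2=\sum_bX_b+(n_J-1)-3n_S ,$$

where $X_b$ is the expression (15) evaluated inside slab $b$. It suffices to show that $X_b\ge0$ for joining slabs and $X_b\ge3$ for the others.

Suppose that a slab has $c$ components, that the part of $G_{\le1}$ inside it has $k$ components, and that it has $i$ instants. Let $E=2n$ count the ends of its light lines of level 2. Then $L_2=n-k+c$ and $g_1=i-1$, so

$$X_b=L_1+\tfrac32E-4(k-c)-(i-1)+D .\tag{16}$$

First consider a component of $G_{\le1}$ without heavy legs. It has $E\ge2$, and it contains either a loop or a vertex that contributes $d_v\ge2$ to $D$.

- If it shares its instant with heavy vertices, it contributes at least $3+1-4=0$ to Eq. (16).
- Otherwise, by Lemma 3, it is a single vertex with $E\ge3$. It then contributes at least $\frac92+2-4-1>0$.

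All such components may therefore be dropped. The remaining instants are of two kinds. There are $i_2$ that join the particles in $G_{\le1}$, and $i_1$ that consist of a single vertex on one particle. Each vertex of the second kind has $d_v\ge1$ and a light leg of level 2, so $E\ge i_1$.

If $i_2\ge1$, the slab is joining, $k=c=1$, and $L_1\ge i_2-1$. Equation (16) gives $X_b\ge i_1/2\ge0$.

If $i_2=0$, there are no loops of level 1, so $D\ge i_1$. Also $E\ge2$, since there is no bridge. Equation (16) gives $X_b\ge4-4(k-c)$. Here $k-c=1$ for a joining slab and $k=c$ otherwise, so $X_b\ge0$ and $X_b\ge4$ respectively.

This proves Eq. (15). Cauchy's formula on a small circle around $d=4$ then gives the bound (12) in the Euclidean domain.

### 3.3 The physical region

The bound is carried to other kinematics by holomorphy. Let $F(p,\hat\delta)$ denote $\bar I_G$, with $d$ on the small circle. Suppose that $F$ is holomorphic and $O(p^{-N})$ in a connected, $p$-independent domain $\Omega$ of $\hat\delta$ that meets the Euclidean domain. Let $\mu$ be smaller than the real part of every exponent $\lambda$ in the expansion, and put $(TF)(p)=F(p/2)$.

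For any $K$, a finite product $\Pi$ of operators $T-2^{-\lambda}$ makes $\Pi F=O(p^K)$ on an open subset of the Euclidean domain. By the two-constants theorem,

$$\Pi F=O\big(p^{\vartheta K-(1-\vartheta)N}\big)$$

on any compact subset of $\Omega$, with $\vartheta>0$ independent of $K$. For large $K$ this is $O(p^\mu)$. The recursion $(T-2^{-\lambda})F_1=F_2$ preserves a bound $O(p^\mu)$, because $|2^{-\lambda}|<2^{-\mu}$. Removing the factors of $\Pi$ one at a time gives $F=O(p^\mu)$. The estimates are locally uniform in $\hat r$.

By Theorem 1(b), it is enough to verify holomorphy and a power bound for the integrals (4). For $\operatorname{Im}\hat\delta_e<0$ both follow from Eq. (3).

For physical scattering, work in the center-of-mass frame with relative momentum $p\hat k$, and perform the energy integrals. The result is a sum over time orderings, with one energy denominator for each gap. Let $\omega_e=\sqrt{m_e^2+(\mathbf k_e+\mathbf r_e)^2}$. There are three kinds of denominator:

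- One that involves a backward heavy line, or a pole at $k_{i0}=\pm M$, is of order $M$.
- Any other that involves a light line has real part at least $cp$, for some $c>0$.
- The rest involve exactly two forward heavy lines, with momenta $\pm\mathbf K_j$, and equal $\omega_1+\omega_2-\sqrt s$.

Between two successive gaps of the last kind, the diagram is either connected or consists of two pieces that each transmit their momentum. The $\mathbf K_j$ that are distinct up to sign are therefore the independent loop momenta of a chain of bubbles. Complete them to a basis, and deform

$$\mathbf K_j\to\mathbf K_j\big[1-i\epsilon\,h(|\mathbf K_j|/p)\big],$$

where $h\ge0$ is smooth, has compact support, and equals 1 near $\hat k$. Near the boundary of the ball, also rescale all loop momenta by a common factor $1+O(\epsilon p/\rho)$, so that the boundary stays on $\sum\mathbf k_i^2=\rho^2$.

For small $\epsilon$, the two-particle denominators now exceed $c\epsilon p^2$ in modulus. The other denominators and the $\omega_e$ keep their lower bounds. These bounds persist for $\hat\delta$ in a fixed complex neighborhood of its physical value. For $\operatorname{Im}\hat\delta_e<0$, no singularity is crossed during the deformation.

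The deformation multiplies $\det k^\perp$ by a smooth nonvanishing factor. The continuation in $d$ therefore involves only finitely many derivatives, each bounded by a power of $1/p$. This gives the required holomorphy and power bound, and so proves Eq. (12) on the mass shell.

### 3.4 The chain diagram

To see that the coefficient of $L$ is optimal, take a chain of $N$ heavy bubbles with constant vertices. Let one light line of mass $m$ join its first and last vertex. Then $L=N+1$ and all $\Delta_v=0$. Radiation-pion diagrams of this form were evaluated in Ref. [12].

The light line crosses every gap. The only soft ray therefore gives level 2 to this line and level 1 to all gaps. Its leading term is obtained by keeping the dominant monomials in Eq. (13). With $\omega=\sqrt{\mathbf k^2+m^2}$,

$$\bar I\simeq\int\frac{d^{d-1}\mathbf k}{(2\pi)^{d-1}2\omega}\left[\frac1{4M^2}\int_0^\infty d\sigma\,e^{-\omega\sigma}\Big(\frac M{4\pi\sigma}\Big)^{\frac{d-1}2}\right]^N=\frac{b^N\,\Gamma\big(\beta-\frac{d-1}2\big)}{2(4\pi)^{\frac{d-1}2}\,\Gamma(\beta)}\;m^{d-1-2\beta},\tag{17}$$

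where

$$b=\frac{\Gamma\big(\frac{3-d}2\big)}{4M^2}\Big(\frac M{4\pi}\Big)^{\frac{d-1}2},\qquad\beta=\frac12-\frac{N(d-3)}4 .$$

At $d=4$ the ratio of Gamma functions is $\Gamma(-1-N/4)/\Gamma(\frac12-N/4)$, which is finite and nonzero for odd $N$. The diagram is then exactly of order $m^{2+N/2}\sim p^{(L+3)/2}$. No bound with a larger coefficient of $L$ can hold for all $L$. This completes the proof of Theorem 2. ∎

## 4. Discussion

At one loop the only term of $R_G$ is $H_G$, which is $M^d$ times a function holomorphic in the low-energy domain. The expansion of $\bar I_G$ has no analytic terms for generic $d$. Equation (5) then reduces to the decomposition of Refs. [2,4,5].

At higher loops $R_G$ is not analytic, because it contains diagrams with fewer loops. Its vertices $H_\gamma$ are convergent power series, so discarding $R_G$ amounts to redefining local couplings. Theorem 1(b) gives the sense in which the analytic structure is preserved. Apart from the exact propagators, every factor in Eq. (4) is holomorphic at low momenta. No expansion is made in $1/M$ or about any threshold, and the energy denominators are the usual relativistic ones.

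The absence of fractional powers of $M$, used in Refs. [4,5] to characterize $\bar I$, does not extend beyond one loop. Equation (17) is proportional to $M^{N(d-5)/2}$. For $N=1$ it behaves as $m^{5/2}$ at $d=4$, which neither a local term nor the light tadpole in $R_G$ can reproduce. For $N=2$ it carries $M^{d-5}$, the same fractional power as a hard loop. The classification by virtualities in Eq. (9) separates the two.

The one-loop counting of Ref. [4] is recovered from the rays with $L_1=0$. For these, Eq. (14) becomes $\lambda\ge2L+\sum\Delta_v-g_2$, which is Weinberg's counting [19] with one power lost for each two-particle cut. The other rays contain the scale $\sqrt{Mm}$. Mondejar and Soto [13] observed that a further rescattering at this scale costs only $\sqrt{m/M}$. Theorem 2 shows that no diagram in this class does worse than half a power per loop. Only finitely many of them therefore contribute at any given order.

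The size of the low-energy domain in Theorem 1 has not been estimated, and it may depend on the diagram. Theorem 2 is a statement about individual diagrams for elastic scattering. It does not cover external light particles, or the resummation needed for a large scattering length.
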